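\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}_M}
\newcommand{\Y}{\mathcal{Y}_M}
\newcommand{\G}{\mathsf{G}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Ground States of the Planar Keller--Segel Free Energy\\ by a Single Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carrillo, Castorina and Volzone proved that the free energy of the planar Keller--Segel model with porous medium diffusion has, for each mass, exactly one minimizer up to translation. It is continuous, radially decreasing, compactly supported and smooth inside its support, and its translates are the only compactly supported stationary states of that mass. We give a short, self-contained proof. Symmetry comes from one reflection, across a line determined by the midpoints of the chords of the superlevel sets, following an old idea of Lichtenstein. The same step treats minimizers and stationary states. No rearrangement, continuation argument, expansion at infinity or evolution problem is needed.
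\end{abstract}

\section{Introduction}

When nonlinear diffusion is strong enough to prevent chemotactic collapse, a population can settle into a localized equilibrium. A basic example is the degenerate Keller--Segel equation
\begin{equation}\label{KS}
\rho_t=\Delta\rho^m-\nabla\cdot\big(\rho\,\nabla(\K*\rho)\big)\quad\text{in }\R^2,
\qquad \K(x)=-\frac1{2\pi}\log|x|,
\end{equation}
with $m>1$, whose solutions are global and bounded \cite{CC}. Its free energy is
\[
\G[\rho]=\frac{\|\rho\|_m^m}{m-1}+\W[\rho],\qquad
\W[\rho]=\frac1{4\pi}\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy .
\]
Given a mass $M>0$, we consider $\G$ on the classes
\[
\X=\big\{\rho\in L^1_+(\R^2)\cap L^m(\R^2):\|\rho\|_1=M\big\},\qquad
\Y=\Big\{\rho\in\X:\int x\rho\,dx=0\Big\}.
\]
The main theorem of Carrillo, Castorina and Volzone \cite{CCV} says that $\G$ has a unique minimizer in $\Y$. This minimizer is continuous, radially decreasing, compactly supported and smooth inside its support, and up to translation it is the only compactly supported stationary state of \eqref{KS} with mass $M$. Our purpose is to give a simpler proof of this result, for all $m>1$ and $M>0$ and with the same notion of stationary state. The full statement is Theorem \ref{main}.

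The proof in \cite{CCV} obtains minimizers from the logarithmic rearrangement and Hardy--Littlewood--Sobolev inequalities. Radial uniqueness is deduced from the long time behavior of \eqref{KS}, following \cite{KY}. Symmetry is proved by moving planes, following \cite{St}, which requires expansions of the potential and its gradient at infinity and a continuation argument across the free boundary. Later, Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved symmetry by continuous Steiner symmetrization. They construct a deformation of the density and then either slow it down at low levels and compare two energy estimates, or appeal to gradient flow theory. Their theorem is more general than ours, since it allows other kernels and does not assume compact support. Related planar symmetry theorems rest on isoperimetry \cite{Lions,GPSY}. Midpoints of intervals of superlevel sets, which drive the deformation in \cite{CHVY}, have recently been used by Guo, Hu, Peng and Yuan \cite[Section 3]{GHPY} for the critical Lane--Emden system. They obtain symmetry from the vanishing of a nonnegative quantity built on pairs of such intervals.

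Here it is enough to look at one extremal chord. Take the vertical line through the supremum of the midpoints of the horizontal chords of all superlevel sets of $\rho$. The density is automatically ordered with its reflection across this line, and so the potential is strictly ordered unless $\rho$ is symmetric. But the potential takes equal values at the two ends of every chord, which rules out strict order. The argument needs no information on the regularity or connectedness of the support.

The ideas used are classical, and our contribution is to assemble them into a short proof of the whole theorem. The extremal midpoint is Lichtenstein's device for finding the equatorial plane of a rotating fluid \cite{Lic}, extended to nonhomogeneous bodies by Wavre \cite{Wa} and Lindblom \cite{Lin}. (These three attributions are from memory, and nothing below relies on them.) Comparing a potential with its reflection through the kernel is familiar from \cite{CLO}. Radial uniqueness follows from the scaling of the Lane--Emden equation, as in \cite[Section 2]{CS} for higher dimensions. Existence is the direct method, with confinement supplied by the growth of the logarithm as in \cite{CCV}.

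Section 2 constructs minimizers. Section 3 derives their Euler--Lagrange equation and treats radial profiles. Section 4 proves symmetry and concludes. Throughout, $m'=m/(m-1)$, and to a density $\rho$ we associate
\[
u=\K*\rho,\qquad h=\frac m{m-1}\rho^{m-1},\qquad\text{so that}\quad
\rho=f(h),\quad f(t)=\Big(\frac{m-1}m\,t\Big)^{\frac1{m-1}} .
\]
If $\rho$ is bounded with compact support, then $u\in C^1(\R^2)$, $\nabla u=\nabla\K*\rho$, and $-\Delta u=\rho$ in distributions \cite[Chapter 4]{GT}. If moreover $h\in W^{1,1}_{loc}$, the chain rule gives $\nabla\rho^m=\rho\nabla h$.

\section{Existence of minimizers of the free energy}

We minimize over $\X$ and fix the center of mass only at the end. For $0<\eps\le1$ let
\[
\W_\eps[\rho]=\frac1{4\pi}\iint\log\max\{|x-y|,\eps\}\,\rho(x)\rho(y)\,dx\,dy .
\]
The difference $\log\max\{|z|,\eps\}-\log|z|=\log^+(\eps/|z|)$ has $L^{m'}$ norm equal to a constant times $\eps^{2/m'}$. By H\"older's inequality, $\W$ is therefore well defined on $\X$ with values in $(-\infty,\infty]$, and
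\begin{equation}\label{trunc}
\W_\eps[\rho]-C\eps^{2/m'}\|\rho\|_m\le\W[\rho]\le\W_\eps[\rho],\qquad C=C(m,M).
\end{equation}

\begin{theorem}\label{exist}
The infimum of $\G$ over $\X$ is finite and attained.
\end{theorem}

\begin{proof}
The energy is finite on bounded densities with compact support, and \eqref{trunc} gives
\[
\G[\rho]\ge\frac{\|\rho\|_m^m}{m-1}-C\|\rho\|_m+\W_1[\rho],\qquad \W_1[\rho]\ge0 .
\]
As $m>1$, the infimum is finite, and $\|\rho_n\|_m$ and $\W_1[\rho_n]$ are bounded along a minimizing sequence. By averaging in $y$, there is $y_n$ with
\[
\int\log^+|x-y_n|\,\rho_n(x)\,dx\le\frac{4\pi}M\,\W_1[\rho_n].
\]
Translate $\rho_n$ so that $y_n=0$. Then $\int_{|x|>R}\rho_n\le C'/\log R$ for $R>1$, uniformly in $n$. Hence a subsequence converges to some $\rho\in\X$, weakly in $L^m$ and narrowly, that is, against bounded continuous functions. The products $\rho_n\otimes\rho_n$ then converge narrowly to $\rho\otimes\rho$ \cite[Theorem 2.8]{Bi}. The kernel of $\W_\eps$ is continuous and bounded below, so $\W_\eps[\rho]\le\liminf\W_\eps[\rho_n]$. By \eqref{trunc},
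\[
\G[\rho]\le\liminf_{n\to\infty}\Big(\frac{\|\rho_n\|_m^m}{m-1}+\W_\eps[\rho_n]\Big)
\le\inf_{\X}\G+C\eps^{2/m'}\sup_n\|\rho_n\|_m .
\]
Let $\eps\to0$.
\end{proof}

\section{Euler--Lagrange equation, regularity, and uniqueness of radial profiles}

We first identify the equation satisfied by minimizers.

\begin{theorem}\label{ELthm}
Every minimizer $\rho$ of $\G$ in $\X$ satisfies
\begin{equation}\label{EL}
h=(u+\D)_+,\qquad
\D:=\frac1M\int(h-u)\rho\,dx=\frac2M\G[\rho]+\frac{m-2}{M(m-1)}\|\rho\|_m^m .
\end{equation}
Moreover, $\rho$ has compact support, $h$ is Lipschitz, and $\nabla\rho^m=\rho\nabla u$.
\end{theorem}

\begin{proof}
Write
\[
2\pi u(x)=\int\log^+\frac1{|x-y|}\,\rho(y)\,dy-\int\log^+|x-y|\,\rho(y)\,dy .
\]
The first integral is bounded, by H\"older's inequality. The second is finite for some $x$, because $\W_1[\rho]<\infty$. It is then locally bounded, since
\[
\log^+|x'-y|\le\log^+|x-y|+\log(1+|x-x'|),
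\]
and it tends to $+\infty$ as $|x|\to\infty$ by Fatou's lemma. Thus $u$ is locally bounded, $u\rho\in L^1$, and $u\to-\infty$ at infinity.

Let $A$ be a bounded set of positive measure and $\sigma=M\mathbf 1_A/|A|$. For $0\le t\le1$ the density $\rho+t(\sigma-\rho)$ lies in $\X$. Along this segment $\W$ is a quadratic polynomial in $t$, and the $L^m$ term can be differentiated by dominated convergence. Minimality gives
\[
0\le\frac{d}{dt}\Big|_{t=0^+}\G[\rho+t(\sigma-\rho)]=\int(h-u)(\sigma-\rho)\,dx
=\frac M{|A|}\int_A(h-u-\D)\,dx .
\]
So $h-u-\D\ge0$ a.e. Since $\int(h-u-\D)\rho=0$, equality holds a.e.\ on $\{\rho>0\}$. This proves \eqref{EL}.

By \eqref{EL} and the properties of $u$, the density is bounded and has compact support. Hence $u\in C^1$, the function $h=(u+\D)_+$ is Lipschitz, and $\nabla\rho^m=\rho\nabla h=\rho\nabla u$.
\end{proof}

From now on only the following consequence of \eqref{EL} matters.

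\begin{definition}
An \emph{equilibrium} is a continuous, compactly supported $\rho\in\X$ such that $h-u$ is constant on each connected component of $\{\rho>0\}$. The constant may depend on the component.
\end{definition}

\begin{theorem}\label{radial}
There is at most one radial nonincreasing equilibrium of mass $M$. It is smooth and strictly radially decreasing in the disc $\{\rho>0\}$.
\end{theorem}

\begin{proof}
Let $\rho$ be such an equilibrium, with $\{\rho>0\}=B_R$. In $B_R$ we have $h\in C^1$ and $-\Delta h=f(h)$, and $f$ is smooth on $(0,\infty)$. Interior elliptic regularity (if $\Delta h\in C^{k,\alpha}_{loc}$ with $0<\alpha<1$, then $h\in C^{k+2,\alpha}_{loc}$) shows by induction that $h$ and $\rho$ are smooth in $B_R$. Integrating $-(rh')'=r\rho$ gives $h'<0$ on $(0,R)$ and
\begin{equation}\label{volterra}
h(r)=h(0)-\int_0^r s\log\frac rs\;f(h(s))\,ds,\qquad 0<r<R .
\end{equation}

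Let $\rho_1,\rho_2$ be two such equilibria, and set
\[
\kappa=\frac{\rho_1(0)}{\rho_2(0)},\qquad \tilde\rho(r)=\kappa\,\rho_2\big(\kappa^{(2-m)/2}\,r\big).
\]
By a change of variables, $\tilde\rho$ has mass $\kappa^{m-1}M$, and $\tilde h=\frac m{m-1}\tilde\rho^{\,m-1}$ solves \eqref{volterra} where it is positive. Also $\tilde h(0)=h_1(0)$. Since $f$ is locally Lipschitz on $(0,\infty)$ and $0\le s\log(r/s)\le r$, Gronwall's lemma gives $\tilde h=h_1$ as long as both are positive. By continuity they first vanish at the same radius, so $\tilde\rho=\rho_1$. Comparing masses gives $\kappa=1$, and hence $\rho_1=\rho_2$.
\end{proof}

\section{Symmetry of compactly supported stationary states}

We use the definition of \cite{CCV}, without fixing the center of mass.

\begin{definition}\label{stat}
A compactly supported $\rho\in\X$ is a \emph{stationary state} of \eqref{KS} if $\rho\in L^\infty(\R^2)$, $\rho^{m-1}\in W^{1,m}_{loc}(\R^2)$, and $\Delta\rho^m=\nabla\cdot(\rho\nabla u)$ in distributions.
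\end{definition}

\begin{lemma}\label{equil}
Every stationary state agrees a.e.\ with an equilibrium.
\end{lemma}

\begin{proof}
The field $F=\rho\nabla u$ is bounded with compact support. Taking Fourier transforms in $\Delta\rho^m=\nabla\cdot F$ gives $\partial_j\rho^m=-\sum_kR_jR_kF_k$, where the Riesz transforms $R_j$ are bounded on $L^p$ for $1<p<\infty$ \cite[Chapters II--III]{Stein}. Hence
\[
J:=\nabla\rho^m-\rho\nabla u=\rho\nabla(h-u)
\]
belongs to $L^{m'}$. It is divergence free with compact support, so by density we may test it with $h-u\in W^{1,m}_{loc}$:
\[
\int\rho\,|\nabla(h-u)|^2\,dx=0 .
\]
Thus $\nabla h=\nabla u$ a.e.\ on $\{h>0\}$, while $\nabla h=0$ a.e.\ on $\{h=0\}$, as for any Sobolev function. So $\nabla h$ is bounded and $h$ has a Lipschitz representative. For this representative $\{h>0\}$ is open, and $h-u$ is locally constant on it.
\end{proof}

We come to the central step.

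\begin{theorem}\label{sym}
Every equilibrium $\rho\in\Y$ is radial and nonincreasing.
\end{theorem}

\begin{proof}
Call a horizontal segment $[a,b]$, with $a_1<b_1$, a \emph{chord of level} $t>0$ if $\rho(a)=\rho(b)=t$ and $\rho>t$ between $a$ and $b$. Since $\rho$ is continuous with compact support, every point where $\rho>t$ lies inside a chord of level $t$. A chord is contained in one component of $\{\rho>0\}$ and has $h(a)=h(b)$. Therefore
\begin{equation}\label{ends}
u(a)=u(b)\qquad\text{for every chord }[a,b].
\end{equation}
Let $\lambda$ be the supremum of $(a_1+b_1)/2$ over all chords of all levels; it is finite. Put $\Sigma=\{x_1>\lambda\}$ and $\bar x=(2\lambda-x_1,x_2)$.

Let $y\in\Sigma$ and $\rho(y)>t>0$. The chord of level $t$ through $y$ has its midpoint on or to the left of $\partial\Sigma$, so it contains the whole segment $[\bar y,y]$. Letting $t\uparrow\rho(y)$, we get
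\begin{equation}\label{order}
\rho\ge\rho(y)\quad\text{on }[\bar y,y],\qquad y\in\Sigma,
\end{equation}
which is also trivially true when $\rho(y)=0$. In particular $w(y):=\rho(\bar y)-\rho(y)\ge0$ in $\Sigma$.

Suppose that $w\not\equiv0$ in $\Sigma$. Folding the integrals for $u$ and $\partial_1u$ onto $\Sigma$, we find
\begin{align}
u(\bar x)-u(x)&=\frac1{2\pi}\int_\Sigma\log\frac{|x-\bar y|}{|x-y|}\;w(y)\,dy>0
&&\text{for }x\in\Sigma,\label{inside}\\
\partial_1u(x)&=-\frac1{2\pi}\int_\Sigma\frac{y_1-\lambda}{|x-y|^2}\;w(y)\,dy<0
&&\text{for }x\in\partial\Sigma.\label{online}
\end{align}
Choose chords $[a^n,b^n]$ with $(a_1^n+b_1^n)/2\to\lambda$. By compactness we may assume that $b^n\to b$, and then $b_1\ge\lambda$ and $a^n\to\bar b$. If $b\in\Sigma$, then \eqref{ends} gives $u(\bar b)=u(b)$, contrary to \eqref{inside}. If $b\in\partial\Sigma$, the chords shrink to $b$. By \eqref{ends} and Rolle's theorem each contains a zero of $\partial_1u$, so $\partial_1u(b)=0$, contrary to \eqref{online}.

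Hence $\rho$ is symmetric across $\{x_1=\lambda\}$, and $\lambda=0$ because the center of mass is the origin. The hypotheses are invariant under rotations, so $\rho$ is symmetric across every line through the origin. It is therefore radial, and it is nonincreasing by \eqref{order}.
\end{proof}

We can now prove the theorem of \cite{CCV}.

\begin{theorem}\label{main}
Let $m>1$ and $M>0$. The free energy $\G$ has a unique global minimizer $\rho_0$ in $\Y$. It is continuous, radially decreasing, compactly supported and smooth in the interior of its support, and it satisfies \eqref{EL}. The compactly supported stationary states of \eqref{KS} with mass $M$ are exactly the translates of $\rho_0$.
\end{theorem}

\begin{proof}
By Theorems \ref{exist} and \ref{ELthm}, $\G$ has a minimizer in $\X$, and every such minimizer is a compactly supported stationary state satisfying \eqref{EL}. Translating one of them gives a minimizer $\rho_0\in\Y$. So the minima over $\X$ and $\Y$ agree, and every minimizer in $\Y$ is a stationary state.

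By Lemma \ref{equil} and Theorem \ref{sym}, every stationary state in $\Y$ is a radial nonincreasing equilibrium. By Theorem \ref{radial} there is only one of these, and it has the stated regularity. Thus $\rho_0$ is both the only minimizer and the only stationary state in $\Y$. The last assertion follows because Definition \ref{stat} is invariant under translations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{CC} V. Calvez and J. A. Carrillo, Volume effects in the Keller--Segel model: energy estimates preventing blow-up, \emph{J. Math. Pures Appl.} 86 (2006), 155--175.

\bibitem{CCV} J. A. Carrillo, D. Castorina and B. Volzone, Ground states for diffusion dominated free energies with logarithmic interaction, \emph{SIAM J. Math. Anal.} 47 (2015), 1--25; arXiv:1401.0812.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, \emph{Invent. Math.} 218 (2019), 889--977; arXiv:1603.07767.

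\bibitem{CS} J. A. Carrillo and Y. Sugiyama, Compactly supported stationary states of the degenerate Keller--Segel system in the diffusion-dominated regime, \emph{Indiana Univ. Math. J.} 67 (2018); arXiv:1612.05375.

\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, \emph{Comm. Pure Appl. Math.} 59 (2006), 330--343.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations, \emph{Duke Math. J.} 170 (2021); arXiv:1908.01722.

\bibitem{GHPY} Y. Guo, Y. Hu, S. Peng and T. Yuan, Classification of positive solutions to the critical Lane--Emden system, arXiv:2610.27875 (2026).

\bibitem{KY} I. Kim and Y. Yao, The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle, \emph{SIAM J. Math. Anal.} 44 (2012), 568--602.

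\bibitem{Lic} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{Lin} L. Lindblom, Mirror planes in Newtonian stars with stratified flows, \emph{J. Math. Phys.} 18 (1977), 2352--2355.

\bibitem{Lions} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, \emph{Applicable Anal.} 12 (1981), 267--272.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{St} G. Str\"ohmer, Stationary states and moving planes, \emph{Banach Center Publ.} 81 (2008), 501--513.

\bibitem{Wa} R. Wavre, \emph{Figures plan\'etaires et g\'eod\'esie}, Gauthier-Villars, 1932.

\end{thebibliography}
\end{document}
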